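\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ee}{$e^+e^-$\ }
\newcommand{\li}{{\rm Li}_2}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\Sb}{\bar S}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}
\title{Axial Singlet Coefficient Functions for\\ Inclusive Particle Production in \ee Annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the complete ${\cal O}(\alpha_s^2)$ contribution of the color class $C_FT_R$ to single-hadron spectra in \ee annihilation. This class requires the axial coupling of the $Z$ boson and is missing from the standard second- and third-order coefficient functions. Binnewies considered its four-quark part for the longitudinal cross section. We correct that result and add the two- and three-parton final states, which are of the same order. This gives the transverse, longitudinal and asymmetric quark functions, as well as transverse and longitudinal gluon functions. The dependence on the top mass is exact for $Q<2m_t$. The energy sum rule reproduces the known singlet correction to the $Z$ width, including its terms in $1/m_t^2$, $1/m_t^4$ and $1/m_t^6$. The singlet part of the integrated longitudinal cross section is obtained analytically. About 70\% of it comes from the three-parton final state.
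\end{abstract}

\section{Introduction}

Fragmentation functions (FF's) describe how a parton that leaves a hard collision turns into an observed hadron. They have to be taken from data, most directly from hadron spectra in \ee annihilation \cite{review}. Measurements at the $Z$ pole are especially useful. They are precise, they can be tagged by flavor, and their angular distribution gives access to the gluon FF through the longitudinal cross section \cite{nw}. Their analysis requires the coefficient functions for $Z$ exchange.

P.J.~Rijken and W.L.~van Neerven calculated the transverse, longitudinal and asymmetric functions to ${\cal O}(\alpha_s^2)$ \cite{rvn}, and A.~Mitov and S.~Moch confirmed them \cite{mm}. For photon exchange, C.-Q.~He {\it et al.} have reached ${\cal O}(\alpha_s^3)$ \cite{hxyz}. These functions are carried over to the $Z$ boson by a change of the electroweak charges.

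That replacement misses one color class. The axial current can couple to a quark loop that is joined to a second quark line by two gluons. Such terms, with color factor $C_FT_R$, cancel within a massless doublet and were dropped for this reason in \cite{rvn}. They do not cancel between bottom and top. B.A.~Kniehl and J.H.~K\"uhn calculated their effect on the total rate \cite{kk}, see also \cite{lrv}. The corresponding terms are known for three-jet distributions \cite{hky}, for the quark form factor \cite{ff}, for the Drell--Yan process \cite{dy} and for the integrated forward--backward asymmetry \cite{afb}.

For the hadron spectrum, the only analytic result we are aware of is that of J.~Binnewies \cite{bin}. He computed the four-quark final state for the longitudinal quark function, called class $F$ in his thesis. The final states $q\bar qG$ and $q\bar q$ contribute with the same color factor, the same charges and the same power of $\alpha_s$. They were not included.

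In this work we calculate the whole class. We obtain five coefficient functions, three for quarks and two for the gluon, with exact top-mass dependence below the $t\bar t$ threshold. The four-quark function printed in \cite{bin} turns out to need correction. For the two-parton term we rederive the known form factor, so that the total rate is available as an independent test. With these results the ${\cal O}(\alpha_s^2)$ coefficient functions for $Z$ exchange are complete in all color classes.

The paper is organized as follows. Section~2 defines the cross sections and charges. The matrix elements and their integration are presented in section~3, which ends with a comparison to \cite{bin}. Section~4 applies the results to sum rules and to the $Z$ pole, and section~5 summarizes. The phase space integrals are given in appendix~A and the final coefficient functions in appendix~B.

\section{Particle Production in \ee Annihilation}

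Consider $e^+e^-\to(\gamma^*,Z)(q)\to h+X$ with $q^2=Q^2$. In terms of the energy fraction $x$ of the hadron and its angle $\theta$ to the electron beam,
\begin{equation}
\frac{d^2\sigma^h}{dx\,d\cos\theta}=\frac38(1+\cos^2\theta)\frac{d\sigma_T^h}{dx}
+\frac34\sin^2\theta\,\frac{d\sigma_L^h}{dx}+\frac34\cos\theta\,\frac{d\sigma_A^h}{dx}\,.
\end{equation}
We take five massless flavors and assume
\begin{equation}
\rho\equiv Q^2/m_t^2<4\,.
\end{equation}
A fermion of charge $e_f$ has the couplings $v_f=T_{3,f}-2e_f\sin^2\theta_W$ and $a_f=T_{3,f}$. For lepton and quark chiralities $\lambda,\lambda'=\pm$, the electroweak factor of an amplitude is
\begin{equation}
\begin{aligned}
g&=e_ee_f+\chi\,(v_e+\lambda a_e)(v_f+\lambda'a_f)\,,\\
\chi&=\frac{1}{4\sin^2\theta_W\cos^2\theta_W}\,\frac{Q^2}{Q^2-m_Z^2+im_Z\Gamma_Z}\,.
\end{aligned}
\end{equation}
It does not matter which chirality is called $+$, provided the choice is the same for all fermions.

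With $\sigma_0=4\pi\alpha_{\rm QED}^2/(3Q^2)$ and $\kappa=(\alpha_s/2\pi)^2C_FT_R$, class $F$ adds
\begin{align}
\frac{1}{N_C\sigma_0}\frac{d\sigma_k^{h,F}}{dx}&=\kappa\sum_{i=1}^5Q_i^F\,
\Re\!\left[(D_{q_i}^h+D_{\bar q_i}^h)\otimes c_{k,q}+D_G^h\otimes c_{k,G}\right],\label{sigTL}\\
\frac{1}{N_C\sigma_0}\frac{d\sigma_A^{h,F}}{dx}&=\kappa\sum_{i=1}^5
\Re\!\left[A_i^F\,(D_{q_i}^h-D_{\bar q_i}^h)\otimes c_{A,q}\right]\label{sigA}
\end{align}
to the cross sections, where $k=T,L$ and $\otimes$ is the Mellin convolution. The charges are
\begin{equation}
Q_i^F=(v_e^2+a_e^2)\,|\chi|^2a_ia_b\,,\qquad
A_i^F=a_ea_b\left(e_ee_i\,\chi+2v_ev_i|\chi|^2\right).\label{charges}
\end{equation}
They follow from the chirality sums in section~3.1, and $Q_i^F$ agrees with \cite{bin}. The real part has to be taken last in (\ref{sigA}), because both $\chi$ and the two-parton term are complex.

Once the top and bottom loops are added, each final state gives a finite contribution. We can therefore work in four dimensions. No mass factorization is needed, and the functions $c$ do not depend on the factorization scheme at this order.

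\section{The Color Class $C_FT_R$}

We set $Q=1$ and work in the rest frame of $q$. Let 1 and 2 be the quark and antiquark of one line, with $k=p_1+p_2$ along the third axis. The momentum $K=q-k$ is carried by a gluon or by a second pair $(3,4)$. As is usual for off-shell triangles, we use $r_\pm=k^0\pm k^3$, together with
\begin{equation}
\begin{gathered}
S=r_++r_-,\qquad \Sb=2-S,\qquad \Delta=r_+-r_-,\qquad w=\Delta^2,\\
m^2=k^2=\frac{S^2-w}4,\qquad \mu^2=K^2=\frac{\Sb^2-w}4,\qquad \omega=2k\cdot K=S-2m^2.
\end{gathered}
\end{equation}
Let $\vartheta$ be the polar angle of parton 1 in the rest frame of $k$, and write $t=\cos\vartheta$, $s=\sin\vartheta$. The energy fractions $z,y$ of partons $1,2$ and the direction $\vec n$ of parton 1 are
\begin{equation}
z=\frac{S+\Delta t}2,\quad y=\frac{S-\Delta t}2,\quad
\vec n=\frac{(ms,0,\nu)}z,\quad \nu=\frac{\Delta+St}2.
\end{equation}
The quark propagators are $D_1=1-z$ and $D_2=1-y$. The transverse unit vectors are $e_1,e_2$, and the longitudinal polarization vectors of $k$ and $K$ are $e_k=(\Delta,0,0,S)/(2m)$ and $e_L=(-\Delta,0,0,\Sb)/(2\mu)$.

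\subsection{Matrix Elements for the Real Corrections}

For a line of chirality $+$ we use the spinors
\[
\lambda_1=\left(\sqrt{r_+}\cos\tfrac\vartheta2,\ \sqrt{r_-}\sin\tfrac\vartheta2\right),\qquad
\lambda_2=\left(\sqrt{r_+}\sin\tfrac\vartheta2,\ -\sqrt{r_-}\cos\tfrac\vartheta2\right),
\]
with $\lambda_i\lambda_i^\dagger=p_i^0+\vec p_i\cdot\vec\sigma$. The current is
\begin{equation}
j^\alpha=\lambda_1^\dagger\sigma^\alpha\lambda_2=m\,(s\,e_k-t\,e_1+i\,e_2)^\alpha,\qquad\sigma^\alpha=(1,\vec\sigma).
\end{equation}
Only the spatial components of the $Z$ current contribute, since the lepton current is conserved. For emission of a gluon with momentum $K$ and polarization $\epsilon$ they are
\begin{equation}
\vec M(\epsilon)=\lambda_1^\dagger\left[\frac{\bar\epsilon\,(1-\lambda_2\lambda_2^\dagger)\,\vec\sigma}{D_2}
-\frac{\vec\sigma\,(1-\lambda_1\lambda_1^\dagger)\,\bar\epsilon}{D_1}\right]\lambda_2,\qquad
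\bar\epsilon=\epsilon^0-\vec\epsilon\cdot\vec\sigma.
\end{equation}
Writing $\vec M(e_\lambda)=\vec N_\lambda/(D_1D_2)$ and multiplying out the Pauli matrices gives
\begin{equation}
\begin{aligned}
\vec N_1&=\left(\tfrac12S\omega st,\ -\tfrac i2S\Sb s,\ -m(\omega s^2+2\mu^2)\right),\\
\vec N_2&=\left(\tfrac i2\Sb\omega s,\ \tfrac12wst,\ 2im\mu^2t\right),\\
\vec N_L&=2m\mu\left(t^2+\tfrac12\Sb s^2,\ -it,\ -mst\right).
\end{aligned}\label{N}
\end{equation}
For the other chirality, $j$ and $\vec N_\lambda$ are complex conjugated. At $\mu=0$ one has $\sum_\lambda|\vec N_\lambda|^2=4D_1D_2(z^2+y^2)$. Relative to the Born cross section of the same chirality and unit coupling, the three-parton measure is therefore
\begin{equation}
\frac{d\sigma^{(3)}}{\sigma_{\rm Born}}=\frac{\alpha_sC_F}{2\pi}\,\frac14\sum_\lambda|g\vec M(e_\lambda)|^2\,dz\,dy.\label{meas3}
\end{equation}

Now let the gluon decay into a pair $(3,4)$ of flavor $f$, with current $J=\sum_\lambda J_\lambda e_\lambda$. The $Z$ can also attach to that line, with amplitude $\vec M'$ and coupling $g'$. Appending the two-body phase space to (\ref{meas3}) gives
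\begin{equation}
\frac{d\sigma^{(4)}}{\sigma_{\rm Born}}=\frac\kappa8\sum_{\text{chir. of }(3,4)}
\left\langle\left|\frac{g\,\vec M(J)}{\mu^2}+\frac{g'\vec M'(j)}{m^2}\right|^2\right\rangle dz\,dy\,d\mu^2,\label{meas4}
\end{equation}
where the brackets denote the average over the decay angles of $K$. Class $F$ is the interference term. It has the same weight for identical flavors: the statistical factor $1/4$ is compensated by two pairings and two choices of the observed quark. Interferences between different pairings belong to another color class.

The vectors $\vec M'$ follow from (\ref{N}) by a rotation through $\pi$ about the first axis and the substitution $r_\pm\to1-r_\mp$. Most averages vanish, either by azimuthal symmetry or because they are odd in the decay cosine $t'$. With transverse indices $A,B$ and $\varepsilon_{12}=1$, the remaining ones are
\begin{equation}
\begin{aligned}
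\langle M'^3(e_A)J_B^*\rangle&=i\mu^2G_0\,\varepsilon_{AB},\\
\langle M'^B(e_A)J_L^*\rangle&=i\mu\,G_1\,\varepsilon_{BA},\\
\langle M'^A(e_k)J_B^*\rangle&=-im\mu^2G_2\,\varepsilon_{AB}.
\end{aligned}\label{aver}
\end{equation}
To evaluate them, define
\begin{equation}
\ell=\frac1\Delta\ln\frac{r_+}{r_-},\qquad\eta=\frac{S\ell-2}w,\qquad f=\ell-S\eta,
\end{equation}
which satisfy $Sf+4m^2\eta=2$. The propagators of the second line obey $D_3D_4=m^2+ws'^2/4$. Hence $\langle1/(D_3D_4)\rangle=2\ell/S$ and $\langle s'^2/(D_3D_4)\rangle=2f/S$, and
\begin{equation}
\begin{aligned}
G_0&=\left\langle\frac{\omega s'^2/2+m^2(1+t'^2)}{D_3D_4}\right\rangle=f+4m^2\eta,\\
G_1&=\left\langle\frac{S(1-m^2)s'^2}{2D_3D_4}\right\rangle=(1-m^2)f,\\
G_2&=\left\langle\frac{2t'^2+Ss'^2/2}{D_3D_4}\right\rangle=f+4\eta.
\end{aligned}\label{G}
\end{equation}
The averages (\ref{aver}) are imaginary, so they change sign with the chirality of the line $(3,4)$. Its vector coupling drops out and its axial coupling appears as $2a_f$. The sum over the five light flavors leaves $2a_b$.

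Inserting $j$, we have $\langle\vec M'(j)J_\lambda^*\rangle=m^2\mu^2\vec U_\lambda$ with
\begin{equation}
\begin{gathered}
\vec U_1=\left(0,\ isG_2,\ \frac{G_0}m\right),\qquad
\vec U_2=\left(-isG_2,\ 0,\ -\frac{itG_0}m\right),\\
\vec U_L=\frac{G_1}{m\mu}\,(-1,\ it,\ 0).
\end{gathered}\label{U}
\end{equation}
Both gluon propagators cancel in the interference, and (\ref{meas4}) becomes
\begin{equation}
c_k^{(4)}(z)=\frac12\int dy\,d\mu^2\,\frac{Y_k}{D_1D_2},\qquad
Y^{ll'}=\sum_\lambda U_\lambda^lN_\lambda^{l'*}.\label{c4}
\end{equation}
The projections are
\[
Y_{T+L}=Y^{ll},\qquad Y_L=n^ln^{l'}Y^{ll'},\qquad Y_A=-i\varepsilon^{ll'l''}n^{l''}Y^{ll'}.
\]
All three are real. Reversing the chirality of the observed line sends $Y\to-Y^*$, which flips $Y_{T,L}$ and preserves $Y_A$. The observed line thus enters $T$ and $L$ through its axial coupling, and $A$ through its vector coupling. Averaging over the lepton chirality $\lambda$, with an extra factor $\lambda$ for $A$, gives (\ref{charges}).

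It is simpler to compute $Y_-\equiv Y_T-Y_A$ than $Y_A$. It is twice the projection on the helicity that is absent at the Born level, with polarization vector $\vec e_-=(-\nu/z,\,i,\,ms/z)/\sqrt2$. From (\ref{N}),
\begin{equation}
\begin{gathered}
\frac{z\,\vec n\cdot\vec N_\lambda}{mD_1}=-(\Delta+\omega t),\quad i(\omega+\Delta t),\quad 2m\mu s\qquad(\lambda=1,2,L),\\
\vec e_-\cdot\vec N_\lambda=-\frac{\Delta s}{2\sqrt2\,m}\;\vec n\cdot\vec N_\lambda.
\end{gathered}
\end{equation}
This gives $Y_{T+L}=-\I_{T+L}$ and $Y_{L,-}=-D_1\I_{L,-}/z^2$, where
\begin{align}
\I_{T+L}={}&4G_1+4\mu^2G_0\nonumber\\
&+s^2\left[\Sb(S-m^2)G_2+(\Sb-4)G_1+(\omega-2\mu^2)G_0\right],\label{I1}\\
\I_L={}&\nu\left[\Delta(1+t^2)+2\omega t\right]G_0+2m^2s^2\left[(z-m^2)G_2+G_1\right],\label{I2}\\
\I_-={}&2s^2\Big[(z^2S-z^2m^2-2zm^2+m^4)G_2\nonumber\\
&\qquad-(z^2-2zm^2-m^2+Sm^2)G_0+\tfrac14ws^2G_1\Big].\label{I3}
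\end{align}

\subsection{Matrix Elements with a Quark Loop}

The remaining final states involve the $ZGG$ triangle. We take its tensor structure and parameter integral from \cite{ros,hky}; for two off-shell gluons see also \cite{off}. Let the $Z$ have the spatial polarization $\vec e$, and let the gluons $k,K$ have polarizations $\epsilon,\epsilon'$. Define
\[
[e,A,B,C]=\vec e\cdot(C^0\vec A\times\vec B+A^0\vec B\times\vec C+B^0\vec C\times\vec A).
\]
With conserved vector currents, the vertex is
\begin{align}
\Gamma&=-\frac{4i\alpha_sT_R}\pi\sum_fa_f\Big\{\phi_f(k^2,K^2)\,[e,\,k^2\epsilon-(k\cdot\epsilon)k,\,\epsilon',K]\nonumber\\
&\hspace{6cm}+(k,\epsilon\leftrightarrow K,\epsilon')\Big\},\label{Gamma}\\
\phi_f&=\int_0^1\frac{d^3\alpha\;\delta(1-\alpha_1-\alpha_2-\alpha_3)\,\alpha_1\alpha_3}
{m_f^2-\alpha_2\alpha_3-\alpha_1\alpha_3k^2-\alpha_1\alpha_2K^2-i0}.
\end{align}
It vanishes for two real gluons. The normalization is such that $\Gamma$, with $\epsilon=j/k^2$, is added to the tree amplitude $(v_i+a_i)\,\vec e\cdot\vec M(\epsilon')$.

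For a real gluon $K$ we have $r_+=1$ and $k^2=r_-\equiv r$. Symmetrizing under $\alpha_3\to1-\alpha_3$ at fixed $\alpha_1/\alpha_2$ gives
\begin{equation}
\phi_f(r,0)=\frac1{2(1-r)^2}\int_r^1du\,(1-u)\int_0^1d\alpha\,\frac{\alpha(1-\alpha)}{m_f^2-\alpha(1-\alpha)u}.\label{phi0}
\end{equation}
For a massless quark this is $(\ln r+1-r)/[2(1-r)^2]$.

Since the sign relative to the four-quark term matters, we fix the constant in (\ref{Gamma}) by unitarity in our own conventions. A massless loop multiplies the gluon propagator by $1+(\alpha_sT_R/3\pi)\ln(-k^2)$, and $\sum_{\rm chir.}\langle j_\lambda j_{\lambda'}^*\rangle=\frac43k^2\delta_{\lambda\lambda'}$. If a pair is produced with amplitude ${\cal A}$ and then annihilates into a gluon, the absorptive part is therefore
\[
-\frac{\alpha_sT_R}4\sum_{\rm chir.}\sum_\lambda\langle{\cal A}\,j_\lambda^*\rangle\,\frac{j_\lambda}{k^2}.
\]
At $\mu=0$, eq.~(\ref{N}) gives $\langle M^3(e_A)j_B^*\rangle=2ik^2\varepsilon_{AB}/(1-r)$. The absorptive part for $\vec e=\vec e_3$, $\epsilon'=e_A$ is then $-i\alpha_sT_Ra_f\,\varepsilon_{AB}j_B/(1-r)$. Equations (\ref{Gamma}) and (\ref{phi0}) give the same result.

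The light doublets cancel in (\ref{Gamma}), and the third leaves $\phi_b-\phi_t=-\psi(r)/[2(1-r)]$, with
\begin{equation}
\psi(r)=\frac1{1-r}\int_r^1du\,\frac{1-u}u\,\frac{2\theta_u}{\sin2\theta_u},\qquad\sin^2\theta_u=\frac{\rho u}4.\label{psi}
\end{equation}
This function is real and positive. Its closed form is given in (\ref{psiex}). Evaluating the bracket in (\ref{Gamma}) shows that the loop amplitude has the form of $\vec U_{1,2}$, with $G_2=\alpha_sT_Ra_b\psi/\pi$ and $G_0=rG_2$. By (\ref{meas3}), the three-parton contribution follows from (\ref{c4}) through
\begin{equation}
G_2\to2\psi\,\delta(\mu^2),\qquad G_0\to2r\psi\,\delta(\mu^2),\qquad G_1\to0.\label{sub}
\end{equation}

\subsection{Phase Space Integration}

\paragraph{Three partons.}
Here $D_2=z-r$ and $s^2=4D_1D_2/(1-r)^2$. Inserting (\ref{sub}) in (\ref{I1})--(\ref{I3}) yields
\begin{equation}
c_k^{(3)}(z)=-4\int_0^zdr\,\frac{P_k(z,r)}{1-r}\,\psi(r),\label{c3}
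\end{equation}
with the kernels
\begin{equation}
P_{T+L}=1+r,\qquad P_L=\frac{(2-z)\,r(z-r)}{z^2},\qquad P_-=\frac{2(1-z)(z-r)^2}{z^2}.\label{P}
\end{equation}
We introduce
\begin{equation}
\begin{aligned}
\Phi&=\int_0^z\frac{du\,\ln u}{1+u}=\li(-z)+\ln z\ln(1+z),\\
\Lambda&=\int_0^z\frac{du\,\ln u}{1-u}=\li(1-z)-\zeta_2.
\end{aligned}
\end{equation}
For $m_t\to\infty$, $\psi$ becomes $\psi_\infty=-1-\ln r/(1-r)$, and (\ref{c3}) gives
\begin{equation}
\begin{aligned}
c_{T+L}^{(3)}&=-4\Lambda-4z+\frac{8z\ln z}{1-z},\\
c_L^{(3)}&=\frac{2(2-z)}{z^2}\left[2(2-z)\Lambda+z(4-z)-4z\ln z\right],\\
c_-^{(3)}&=-\frac{4(1-z)}{z^2}\left[4(1-z)\Lambda+z(4-3z)-2z(2-z)\ln z\right].
\end{aligned}\label{c3inf}
\end{equation}

The gluon can fragment as well. It moves along the third axis and has energy fraction $1-r$. Its longitudinal projection and the trace are
\[
\frac{Y^{33}}{D_1D_2}=-\frac{4G_0}{1-r},\qquad\frac{Y^{ll}}{D_1D_2}=-\frac{4(1+r)G_2}{1-r}.
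\]
Neither depends on the quark energy, whose range has length $1-r$. The antisymmetric projection is odd in $t$ and integrates to zero. With $z$ now the energy fraction of the gluon,
\begin{equation}
c_{T,G}(z)=-4\,\psi(1-z),\qquad c_{L,G}(z)=-4(1-z)\,\psi(1-z).\label{cG}
\end{equation}

\paragraph{Four partons.}
At fixed $z$ and $y$ we have $S=z+y$, $d\mu^2=dw/4$ and $t^2=\tau^2/w$, where $\tau=z-y$. The conditions $t^2\le1$ and $m^2,\mu^2\ge0$ give
\begin{equation}
c_k^{(4)}=-\frac1{8n_k}\int_0^1\frac{dy}{1-y}\int_{\tau^2}^{\min(S^2,\Sb^2)}dw\;\I_k,\label{c4int}
\end{equation}
with $n_{T+L}=1-z$ and $n_L=n_-=z^2$. For $y>1-z$ the range of $w$ has length $4(1-z)(1-y)$, so there is no singularity at $y=1$. Both integrations are carried out in appendix~A. With $H=\ln^2z-2\zeta_2$, the results are
\begin{align}
c_{T+L}^{(4)}={}&\frac83(1-2z^3)\Phi+\frac83z^3H+4\Lambda
+\left(-\frac83z+\frac{16}3z^2-\frac{16z^2}{1-z^2}\right)\ln z\nonumber\\
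&-\frac43z+\frac{16}3z^2,\label{c4tot}\\
c_L^{(4)}={}&\left(\frac{16}{5z^2}+\frac83-\frac{32}{15}z^3\right)\Phi+\frac{16}{15}z^3H-\frac{4(2-z)^2}{z^2}\Lambda\nonumber\\
&+\left(\frac{64}{5z}-\frac{32}5-\frac{16}{15}z+\frac{32}{15}z^2\right)\ln z
-\frac{64}{5z}+\frac{56}5-\frac8{15}z+\frac{32}{15}z^2,\label{c4L}\\
c_-^{(4)}={}&\left(-\frac{16}{5z^2}+\frac{16}{3z}+\frac{16}3z^2-\frac{16}5z^3\right)\Phi
+\left(\frac85z^3-\frac83z^2\right)H\nonumber\\
&+\frac{16(1-z)^2}{z^2}\Lambda
+\left(-\frac{64}{5z}+\frac{256}{15}-\frac{104}{15}z+\frac{16}5z^2+\frac{8z(1-z)}{1+z}\right)\ln z\nonumber\\
&+\frac{64}{5z}-\frac{328}{15}+\frac{88}{15}z+\frac{16}5z^2.\label{c4m}
\end{align}

\subsection{The Vertex Correction}

The two-parton final state adds $2\F\,\delta(1-z)$ to $c_{T,q}$ and $c_{A,q}$, where $\kappa a_b\F$ is the singlet axial form factor. This quantity is known \cite{kk,ff}. We derive a short representation of it from (\ref{Gamma}), so that all three final states rest on the same conventions.

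Attach both gluons to the quark line, whose propagator then carries $P=K-p_2$. The two terms in (\ref{Gamma}) contribute equally by charge conjugation. The part proportional to $k\cdot\epsilon$ cancels the quark propagator. What remains depends on $q$ only and vanishes in the antisymmetric bracket. In the other part, $k^2$ cancels a gluon propagator.

Inserting $\sigma^\alpha(P^0+\vec P\cdot\vec\sigma)\sigma^\beta$ in the two middle slots of the bracket gives
\[
2i\left[(\vec e\cdot\vec\sigma)\,K\!\cdot\!P+(\vec e\cdot\vec P)(\vec K\cdot\vec\sigma-K^0)\right].
\]
We choose $\vec e$ transverse to $\vec p_2$ and average over the azimuth of $K$. Then
\begin{equation}
\F=16\int\frac{d^4K}{i\pi^2}\,(\phi_b-\phi_t)\,\frac{K\cdot P+\vec K_\perp^2/2}{K^2P^2},
\end{equation}
which converges in the ultraviolet. With $\alpha_1=\alpha$ and $\alpha_3=(1-\alpha)\xi$,
\begin{equation}
\phi_f=\int_0^1\frac{d\alpha\,d\xi\,(1-\alpha)\xi}{M_f^2-(K-\xi q)^2},\qquad
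M_f^2=\frac{m_f^2-(1-\alpha)\xi(1-\xi)}{\alpha(1-\alpha)}.
\end{equation}
Give Feynman parameters $u_1$ to $P^2$ and $u_2$ to this massive propagator. The mass-dependent terms involve them only through $v=u_1-\xi(1-u_2)$. This variable has the density $\Omega=\min\{1+v/\xi,\,1-v/(1-\xi)\}$ on $-\xi<v<1-\xi$, and
\begin{equation}
\F=16\int d\alpha\,d\xi\,dv\,(1-\alpha)\,\xi\,\Omega\left[\frac32+\left(\xi+v-\frac12\right)\frac\partial{\partial v}\right]
\ln\frac{M_b^2+\xi v}{M_t^2+\xi v}.
\end{equation}

After an integration by parts, the weight of the logarithm in $v$ is $(\xi+v)/[2(1-\xi)]$ for $v>0$ and $(1-\xi-v)/(2\xi)$ for $v<0$. We trade $(\alpha,v)$ for $\beta=(1-\alpha)\xi$ and $\gamma=1-\xi-\alpha v$, so that $\alpha(1-\alpha)(M_f^2+\xi v)=m_f^2-\beta\gamma$. The two regions become $\beta/(\beta+\gamma)<\xi<1-\gamma$ and $1-\gamma<\xi<1$. Their $\xi$ integrals contain rational terms $\pm\beta\gamma/(1-\beta)$, which cancel. One is left with
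\begin{equation}
\begin{aligned}
\F&=8\int_0^1d\beta\int_0^{1-\beta}d\gamma\;W\,\ln\frac{-\rho\beta\gamma-i0}{1-\rho\beta\gamma},\\
W&=\ln\frac{(1-\beta)(1-\gamma)}{1-\beta-\gamma}-\frac{\beta(1-\beta-\gamma)}{(1-\beta)^2}\ln\beta.
\end{aligned}\label{Fex}
\end{equation}
The integrals of $8W$ and $8W\ln\beta\gamma$ are $3$ and $2\zeta_2-21/2$. Because $\beta\gamma\le1/4$, the rest is real and has a convergent expansion for $\rho<4$:
\begin{equation}
2\F=6\ln\rho-6\pi i-21+4\zeta_2+\frac{20}{27}\rho+\frac{329}{5400}\rho^2+\frac{1103}{147000}\rho^3+{\cal O}(\rho^4).\label{Fexp}
\end{equation}

\subsection{Discussion}

We first test the four-parton integration. For $z\to1$, eq.~(\ref{c4int}) collapses to integrals along $r_+=1$, which can be done without appendix~A:
\begin{equation}
\begin{aligned}
c_{T+L}^{(4)}&\to-2\int_0^1dr\,G_1=12-8\zeta_2,\\
\frac{c_L^{(4)}}{1-z}&\to-2\int_0^1dr\,(1-r)G_0=16\zeta_2-28,\\
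\frac{c_-^{(4)}}{(1-z)^2}&\to-2\int_0^1dr\,(1-r)(G_2-G_0)=24-16\zeta_2.
\end{aligned}\label{ends}
\end{equation}
The expansions of (\ref{c4tot})--(\ref{c4m}) agree with these limits. Moreover, the four partons enter the flavor sum symmetrically, so their mean energy fraction must be $1/2$. Equation~(\ref{c4tot}) indeed gives
\begin{equation}
\int_0^1dz\,c_{T+L}^{(4)}=8\zeta_2-15=2\int_0^1dz\,z\,c_{T+L}^{(4)}.\label{mom4}
\end{equation}

Secondly, the three- and four-parton terms are closely related. In the sum of (\ref{c3inf}) and (\ref{c4tot})--(\ref{c4m}), the function $\Lambda$ and the denominator $1-z$ cancel in every projection. This cancellation was not imposed. It tests the relative sign and normalization at each value of $z$.

Finally, we compare (\ref{c4L}) with the function $C_{L,q}^{F,(2)}$ in appendix~D of the arXiv version of \cite{bin}. The terms in $\Phi$ and $\Lambda$ and all rational terms agree. The others do not:
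\begin{equation}
\begin{aligned}
\frac{C_{L,q}^{F,(2)}}{C_FT_R}-c_L^{(4)}={}&\left(\frac23+\frac4{5z^2}\right)\li(z)+\frac8{15}z^3\left(\zeta_2+4\ln^2z\right)\\
&-\frac{2(2-z)}{z^2}\left[z\ln z+(1-z)\ln(1-z)\right].
\end{aligned}
\end{equation}
The printed function tends to $2\zeta_2C_FT_R$ at $z=1$, where by (\ref{ends}) the four-quark term must vanish. At small $z$ it grows like $C_FT_R(24/5-4\ln z)/z$, whereas (\ref{c4L}) tends to zero. It should be replaced by (\ref{c4L}) and supplemented by the three-parton terms.

\section{Applications}

\subsection{Energy Sum Rule}

Summing over all hadrons with their energy as weight removes the FF's. Class $F$ then adds $N_C\sigma_0\,\kappa R_k^F\sum_iQ_i^F$ to $\sigma_k$, where
\begin{equation}
R_k^F=\Re\int_0^1dz\,z\left[c_{k,q}+\tfrac12c_{k,G}\right].
\end{equation}
For $k=T+L$, the four-parton part is $4\zeta_2-15/2$ by (\ref{mom4}). The three-parton part is
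\begin{equation}
-4\int_0^1dr\,(1+r)\psi=10-8\zeta_2-\frac29\rho-\frac7{270}\rho^2-\frac{47}{12600}\rho^3+\dots
\end{equation}
Adding the real part of (\ref{Fexp}), we obtain
\begin{equation}
R_{T+L}^F=6\ln\rho-\frac{37}2+\frac{14}{27}\rho+\frac7{200}\rho^2+\frac{208}{55125}\rho^3+{\cal O}(\rho^4).\label{Rtot}
\end{equation}
S.A.~Larin, T.~van Ritbergen and J.A.M.~Vermaseren expanded the same quantity \cite{kk} directly from the current correlator. For three colors, eq.~(15) of \cite{lrv} gives the correction, relative to the axial Born rate of the $b$ quark, as
\[
2\left(\frac{\alpha_s}\pi\right)^2\left[\frac12\ln\rho-\frac{37}{24}+\frac7{162}\rho+\frac7{2400}\rho^2+\frac{52}{165375}\rho^3\right].
\]
Since $\kappa=(\alpha_s/\pi)^2/6$, this agrees with (\ref{Rtot}) in all five coefficients. None of them was used as input.

\subsection{Longitudinal Cross Section and Asymmetry}

The longitudinal part cannot be inferred from the total rate. Integrating (\ref{c4L}), (\ref{c3}) and (\ref{cG}) gives
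\begin{equation}
R_L^F=\frac{136}5\zeta_3-\frac{329}{10}-8\int_0^1dr\,r\,\psi(r)\left[1+\frac{r\ln r}{1-r}\right].
\end{equation}
The first two terms come from four partons and sum to $-0.204$. The three-parton term tends to $38-32\zeta_3=-0.466$ for a heavy top. Altogether,
\begin{equation}
R_L^F=\frac{51}{10}-\frac{24}5\zeta_3-\frac\rho{27}-\frac{7\rho^2}{1620}+{\cal O}(\rho^3).\label{RL}
\end{equation}
The final state omitted in \cite{bin} thus supplies about 70\% of the effect.

The first moment of the asymmetric function is
\begin{equation}
\int_0^1dz\,c_{A,q}=6\ln\rho-6\pi i+8\zeta_3-\frac{80}3+\frac{16}{27}\rho+{\cal O}(\rho^2).
\end{equation}
The terms in $\zeta_2$ cancel among the three final states. This moment enters the forward--backward asymmetry of the net quark flavor. Integrated asymmetries of this kind are studied in \cite{afb,lm}, and we claim no priority for the moment itself.

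\subsection{Size at the $Z$ Pole}

For orientation we insert $\alpha_s=0.118$, $m_t=172.5$~GeV and $\sin^2\theta_W=0.2315$ in the formulae above. At $Q=m_Z$ one has $\kappa=2.35\times10^{-4}$, $\rho=0.279$ and $2\,\Re\F=-21.9$.

The largest term is the one at $z=1$. Relative to the Born term it changes the transverse spectrum of flavor $i$ by $2\kappa\,\Re\F\;a_ia_b/(v_i^2+a_i^2)$. This is $-0.35\%$ for $d,s,b$ and $+0.45\%$ for $u,c$. The shifts partly cancel in untagged data, but they have opposite signs in charm- and bottom-tagged samples.

In the asymmetric cross section, the imaginary part of $\F$ multiplies that of the $\gamma Z$ interference. For $b$ quarks on the resonance it enlarges the two-parton term by about one fifth.

The effect on $\sigma_L$ is $-0.06\%$ of its leading-order value. The conclusion of \cite{bin} that class $F$ is unimportant for extracting the gluon FF from the LEP1 data therefore holds for the complete class as well.

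\section{Summary and Outlook}

We have calculated the color class $C_FT_R$ of inclusive particle production at ${\cal O}(\alpha_s^2)$ for all three polarization structures. The calculation includes the two-, three- and four-parton final states and keeps the full top-mass dependence for $Q<2m_t$. It corrects and extends the longitudinal four-quark result of \cite{bin}, and it shows that the class also feeds the gluon FF. The results pass the energy sum rule through order $1/m_t^6$.

The corrections are a few per mille for flavor-tagged spectra and much smaller for the longitudinal cross section. We have not refitted any FF's. Since no new scale logarithms or factorization terms arise, (\ref{sigTL}) and (\ref{sigA}) can be added to existing analyses as they stand.

Bottom-mass corrections and real top production are not covered. A third-order description of $Z$-pole data will also need the ${\cal O}(\alpha_s^3)$ corrections to this class, in addition to the photon-exchange functions of \cite{hxyz}.

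\appendix
\section{Phase Space Integrals}

In (\ref{I1})--(\ref{I3}) we substitute $s^2=1-\tau^2/w$, $\Delta t=\tau$ and $\Delta\nu=(w+S\tau)/2$. The function $\eta$ is removed with $S\eta=\ell-f$ and $4m^2\eta=2-Sf$. Each $\I_k$ is then a combination of $f$, $\ell$ and 1, with Laurent polynomials in $w$ as coefficients. At fixed $S$ the required primitives are
\begin{align*}
\int dw\,\ell&=2w\ell+2S\ln m^2,\\
\int dw\,\frac\ell w&=-2\ell+\frac2S\ln\frac w{m^2},\\
\int dw\,\frac fw&=-2\ell+\frac23S\eta+\frac4{3S}\ln\frac w{m^2},\\
\int dw\,f&=2(w+S^2)\ell+4S\ln m^2,\\
\int dw\,wf&=\frac23w(w-3S^2)\ell-\frac43S^3\ln m^2+\frac83Sw,\\
\int dw\,w^2f&=\frac2{15}w^2(3w-5S^2)\ell-\frac4{15}S^5\ln m^2-\frac4{15}S^3w+\frac65Sw^2.
\end{align*}
The terms in $\ln w$ cancel in all three cases. The primitive of $\I_k$ is the sum of $C_k\ln m^2$, a multiple of $\ell$, and a rational function $\Psi_k(w)$. On the three boundaries it takes the values
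\begin{equation}
\begin{array}{ll}
w=\tau^2:&X_k\ln z+(2C_k-X_k)\ln y+\Psi_k(\tau^2),\\[1mm]
w=S^2\quad(y<1-z):&2C_k\ln S+\Psi_k(S^2),\\[1mm]
w=\Sb^2\quad(y>1-z):&\Pi_k\ln r+\Psi_k(\Sb^2),
\end{array}
\end{equation}
where $r=y+z-1$. We write $\bar z=1-z$ and $\bar r=1-r$.

For $k=T+L$,
\begin{align*}
C={}&16(z^2+y^2)-\tfrac{64}3(z^3+y^3)-16zy(z+y)+\tfrac{32}3(z^4+z^3y+zy^3+y^4),\\
X={}&(32z^2-\tfrac{64}3z^3)(1-y)-\tfrac{64}3z^3\bar z,\\
\Pi={}&-\tfrac{64}3r^3\bar r+32\bar z(z-r)\left(\frac2{\bar r^2}-\frac1{\bar r}-1-r-2r^2\right),\\
\Psi={}&w\left(\tfrac43S\Sb-2\tau^2\right)-2\tau^2S\Sb(4-S\Sb)/w.
\end{align*}
For $k=L$,
\begin{align*}
C={}&-16zy^2+\tfrac{16}3z^4+16z^2y^2+\tfrac{112}3zy^3+16y^4\\
&-\tfrac{64}{15}z^5-\tfrac{16}3z^4y-\tfrac{32}3z^2y^3-\tfrac{64}3zy^4-\tfrac{48}5y^5,\\
X={}&\tfrac{32}3z^4(1-y)-\tfrac{128}{15}z^5,\\
\Pi={}&-\tfrac{128}{15}r^5+32(z-r)\Big[\frac{(2-z)^2}{\bar r}-\frac{\bar z(2-z)}{\bar r^2}+z^2r\\
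&\qquad+z(1-2r-3r^2-\tfrac43r^3)-2+2r^2+2r^3+\tfrac13r^4\Big],\\
\Psi={}&w\left(4z+\tfrac{22}3zS-8S^2+\tfrac{20}3z^2S-\tfrac{34}3zS^2+\tfrac{27}5S^3\right)\\
&+w^2\left(1+z-\tfrac45S\right)-\tau^2S^2\Sb(2z-S^2)/w.
\end{align*}
For $k=-$,
\begin{align*}
C={}&32zy^2+16z^4-32zy^3-16y^4-\tfrac{32}5z^5-\tfrac{16}3z^4y+\tfrac{32}3zy^4+\tfrac{48}5y^5,\\
X={}&\tfrac{32}3z^4(1-y)+\tfrac{64}3z^4-\tfrac{64}5z^5,\\
\Pi={}&\tfrac{64}3r^4-\tfrac{64}5r^5+32(z-r)\Big\{2zr^2-r^4\\
&\qquad-2\bar z\Big[z^2-zr(2+r)-1+r^2+\tfrac23r^3+\frac{2\bar z}{\bar r}-\frac{\bar z^2}{\bar r^2}\Big]\Big\},\\
\Psi={}&w\left[-8z+8z^3-(8z+\tfrac{44}3z^2)S+(8+\tfrac{44}3z)S^2-\tfrac{27}5S^3\right]\\
&-w^2\left(1+z-\tfrac45S\right)+\tau^2S\Sb\left[2zS(2+S)-8z^2-S^3\right]/w.
\end{align*}

In each case $\Pi_k$ at $r=z$ equals $X_k$ at $y=1$. The difference of the boundary values therefore vanishes at $y=1$. After division by $1-y=z-r=1+z-S$, the last integration involves polynomials times logarithms, rational functions, and the integrals
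\begin{align*}
\int_z^1\frac{dS\,\ln S}{1+z-S}&=-2\Phi-\zeta_2,&
\int_0^z\frac{dr\,\ln(r/z)}{z-r}&=\int_0^1\frac{dy\,\ln y}{1-y}=-\zeta_2,\\
\int_0^z\frac{dr\,\ln r}{1-r}&=\Lambda,&
\int_0^z\frac{dr\,\ln r}{(1-r)^2}&=\frac{z\ln z}{1-z}+\ln(1-z).
\end{align*}
The term $\ln(1-z)$ cancels against the integral of $\Psi_k(\Sb^2)-\Psi_k(\tau^2)$. Collecting the rest gives (\ref{c4tot})--(\ref{c4m}).

\section{Coefficient Functions}

The complete functions that enter (\ref{sigTL}) and (\ref{sigA}) are, for $k=T,L,A$ and $Q<2m_t$,
\begin{align}
c_{k,q}(z)={}&2\F\,(1-\delta_{kL})\,\delta(1-z)+c_k^\infty(z)\nonumber\\
&-4\int_0^zdr\,\frac{P_k(z,r)}{1-r}\left[\psi(r)-\psi_\infty(r)\right],\label{final}\\
c_{T,G}(z)={}&-4\,\psi(1-z),\qquad c_{L,G}(z)=(1-z)\,c_{T,G}(z).
\end{align}
Here $\F$ is given by (\ref{Fex}) and (\ref{Fexp}). The kernels are $P_T=P_{T+L}-P_L$ and $P_A=P_T-P_-$, with (\ref{P}). Integration of (\ref{psi}) gives
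\begin{equation}
\begin{aligned}
\psi(r)&=\frac1{1-r}\left[-\ln r+2\theta_r\cot\theta_r-2\theta_1\cot\theta_1-\frac4\rho\left(\theta_1^2-\theta_r^2\right)\right]\\
&=\psi_\infty(r)+\frac\rho{12}(1-r)+\frac{\rho^2}{180}(1-r)(1+2r)+{\cal O}(\rho^3),
\end{aligned}\label{psiex}
\end{equation}
where $\theta_r=\arcsin(\sqrt{\rho r}/2)$ and $\psi_\infty=-1-\ln r/(1-r)$.

With $\Phi=\li(-z)+\ln z\ln(1+z)$ and $H=\ln^2z-2\zeta_2$, the mass-independent parts are
\begin{align}
c_T^\infty={}&-\frac{16}5\left(\frac1{z^2}+z^3\right)\Phi+\frac85z^3H
+\left(\frac{16}{5z}-\frac85-\frac85z+\frac{16}5z^2+\frac{8z}{1+z}\right)\ln z\nonumber\\
&-\frac{16}{5z}+\frac45-\frac{34}5z+\frac{16}5z^2,\\
c_L^\infty={}&\left(\frac{16}{5z^2}+\frac83-\frac{32}{15}z^3\right)\Phi+\frac{16}{15}z^3H
+\left(-\frac{16}{5z}+\frac85-\frac{16}{15}z+\frac{32}{15}z^2\right)\ln z\nonumber\\
&+\frac{16}{5z}-\frac45+\frac{22}{15}z+\frac{32}{15}z^2,\\
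c_A^\infty={}&-\frac{16}3\left(\frac1z+z^2\right)\Phi+\frac83z^2H
+\left(\frac8{1+z}-\frac83+\frac{16}3z\right)\ln z-\frac{16}3-\frac23z.
\end{align}
To first order in $\rho$, the integral term in (\ref{final}) equals $-\frac29\rho z(1+z)$, $-\frac1{18}\rho z(2-z)$ and $-\frac49\rho z^2$ for $k=T$, $L$ and $A$, respectively.

\end{document}
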